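\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Dc}{\mathcal D}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hei}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[Lattice polytopes with mixed radix $h^*$-polynomials]{Classification and counting of lattice polytopes with mixed radix $h^*$-polynomials}
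\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsuchiya classified the lattice simplices with $h^*$-polynomial $1+t^k+\cdots+t^{(v-1)k}$. We remove the hypothesis that the polytope is a simplex, and we replace this polynomial by an arbitrary product $\prod_i(1+t^{k_i}+\cdots+t^{(n_i-1)k_i})$ with $k_{i+1}\ge n_ik_i$. All lattice polytopes with such an $h^*$-polynomial are constructed explicitly and counted up to unimodular equivalence and lattice pyramids. For $1+t+\cdots+t^{v-1}$ the count is a sum of coloured partition numbers over the divisor chains of $v$. The main step is to show that these $h^*$-polynomials force the Ehrhart ring to be a complete intersection. We also prove that the inequality $k_{i+1}\ge n_ik_i$ is sharp for this conclusion.
\end{abstract}

\maketitle

\section{Introduction}

Which lattice polytopes have a prescribed $h^*$-polynomial? Complete answers, valid in all dimensions, are known for only a few families of polynomials, and some of them are confined to simplices, where finite abelian groups are available. In this paper we answer the question, with no assumption on the polytope, for a family of products of geometric series which contains
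\begin{equation}\label{eq:flat}
1+t^k+t^{2k}+\cdots+t^{(v-1)k}\qquad(k\ge1,\ v\ge2).
\end{equation}

Let us fix the terminology. A \emph{lattice polytope} $\Pc\subset\RR^d$ is the convex hull of finitely many points of $\ZZ^d$; we always take $\dim\Pc=d$. Its \emph{$h^*$-polynomial} is defined by
\[
1+\sum_{m\ge1}|m\Pc\cap\ZZ^d|\,t^m=\frac{h^*(\Pc,t)}{(1-t)^{d+1}}.
\]
The left-hand side is the Hilbert series of the \emph{Ehrhart ring} of $\Pc$. Polytopes related by an affine automorphism of $\ZZ^d$ are \emph{unimodularly equivalent}. A \emph{lattice pyramid} is a polytope equivalent to $\conv(\Pc\times\{0\},(0,\ldots,0,1))$ for some $\Pc$. Passing to a pyramid does not change the $h^*$-polynomial, so it suffices to classify the polytopes that are not lattice pyramids.

The simplices with $h^*$-polynomial \eqref{eq:flat} were determined by Tsuchiya \cite{TsuGroups} for $v$ prime, and by Hibi, Tsuchiya and Yoshida \cite{HTY} for $v$ a product of two primes. Tsuchiya \cite{Tsu} then settled all $v$. He showed that each strict divisor chain $1=M_0<\cdots<M_s=v$ accounts for exactly $s!$ classes of simplices that are not lattice pyramids, which proved a conjecture of \cite{HTY}. The coefficient of $t$ in $h^*(\Pc,t)$ is $|\Pc\cap\ZZ^d|-d-1$, so for $k\ge2$ only simplices occur. For $k=1$ there are other polytopes. To our knowledge they have been classified only for $v\le4$, as part of the work of Esterov and Gusev \cite{EG} and of Hibi and Tsuchiya \cite{HT} on polytopes of normalized volume at most $4$.

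We treat all $v$, within the following larger family. Put $[n]_x=1+x+\cdots+x^{n-1}$. A \emph{radix sequence} of length $s\ge1$ is a sequence $\nu=((n_1,k_1),\ldots,(n_s,k_s))$ of pairs of positive integers with
\[
n_i\ge2\quad(1\le i\le s),\qquad k_{i+1}\ge n_ik_i\quad(1\le i<s).
\]
We call
\[
f_\nu(t)=[n_1]_{t^{k_1}}[n_2]_{t^{k_2}}\cdots[n_s]_{t^{k_s}}
\]
a \emph{radix polynomial}, and we write $\Rc(f)$ for the set of radix sequences $\nu$ with $f_\nu=f$. This finite set is described in Lemma~\ref{lem:radix}. When $f$ is \eqref{eq:flat}, its elements correspond to the strict divisor chains of $v$ through $n_i=M_i/M_{i-1}$ and $k_i=M_{i-1}k$.

\begin{Theorem}\label{thm:class}
Let $f$ be a radix polynomial. The lattice polytopes with $h^*$-polynomial $f$ that are not lattice pyramids correspond bijectively, up to unimodular equivalence, to the triples consisting of
\begin{enumerate}[\rm(i)]
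\item a sequence $\nu=((n_1,k_1),\ldots,(n_s,k_s))\in\Rc(f)$;
\item a multiset $\{(\lambda_1,c_1),\ldots,(\lambda_q,c_q)\}$ of pairs of integers with
\[
\lambda_j\ge1,\qquad \lambda_1+\cdots+\lambda_q=n_1,\qquad 2\le c_j\le s+1,
\]
where $q=1$ is required if $k_1\ge2$;
\item integers $\pi(2),\ldots,\pi(s)$ with $i<\pi(i)\le s+1$.
\end{enumerate}
The polytope is a simplex if and only if $q=1$.
\end{Theorem}

The polytope attached to a triple is written down in Section~\ref{sec:recursive}. Item (ii) is a partition of $n_1$ whose parts are coloured with $s$ colours. Let $p_s(n)$ be the number of such coloured partitions of $n$, so that $\sum_{n\ge0}p_s(n)x^n=\prod_{j\ge1}(1-x^j)^{-s}$.

\begin{Theorem}\label{thm:count}
Let $f$ be a radix polynomial, and let $N(f)$ be the number of classes in Theorem~\ref{thm:class}. Then
\[
N(f)=\sum_{\nu\in\Rc(f)}(s-1)!\,p_s(n_1)\quad\text{if $t$ occurs in $f$},\qquad
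N(f)=\sum_{\nu\in\Rc(f)}s!\quad\text{otherwise},
\]
where $s$ is the length of $\nu$. In both cases $\sum_{\nu\in\Rc(f)}s!$ of the classes consist of simplices. In particular, summing over strict divisor chains,
\[
N(1+t+\cdots+t^{v-1})=\sum_{1=M_0<M_1<\cdots<M_s=v}(s-1)!\,p_s(M_1).
\]
\end{Theorem}

The main theorems of \cite{Tsu} are the case in which $f$ is \eqref{eq:flat} and $q=1$. In contrast to that case, the last number is not determined by the divisor lattice of $v$.

The reason for the classification is algebraic, and it also shows where the family has to end.

\begin{Theorem}\label{thm:ci}
Let $\nu=((n_1,k_1),\ldots,(n_s,k_s))$ be a radix sequence.
\begin{enumerate}[\rm(i)]
\item The Ehrhart ring of every lattice polytope with $h^*$-polynomial $f_\nu$ is a complete intersection.
\item For every positive integer $b<n_sk_s$ there are infinitely many $m$ such that $f_\nu(t)\,[m]_{t^b}$ is the $h^*$-polynomial of a lattice simplex whose Ehrhart ring is not a complete intersection.
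\end{enumerate}
\end{Theorem}

For $b\ge n_sk_s$ and $m\ge2$, the product in (ii) is again a radix polynomial. Thus the inequality defining radix sequences is the exact threshold, whatever the preceding pairs are. We do not classify the polytopes beyond this threshold. Part (i) holds for all graded Cohen--Macaulay domains (Corollary~\ref{cor:ci}).

The plan of our proof follows \cite{Tsu}: cut the exponents into blocks, build a tower of cyclic extensions, and describe the admissible extensions as subset sums. Lemmas~\ref{lem:root}, \ref{lem:subset} and~\ref{lem:block} are the counterparts, for monoids and modules, of results proved for finite groups in Sections 3, 4 and 5 of \cite{Tsu}. Our proofs are independent of those results. Normal toric complete intersections were described by Watanabe \cite{Wat} in the simplicial case and by Nakajima \cite{Nak} in general, and our recursive construction is an instance of theirs. The point here is that the $h^*$-polynomial alone forces this structure. For related work on cyclotomic Hilbert series and on $h^*$-polynomials that factor into geometric series, see \cite{BD,BL}.

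Section~\ref{sec:prelim} collects facts on monoids and radix polynomials. Section~\ref{sec:root} deals with adjoining one root to a normal monoid. In Section~\ref{sec:recursive} we construct the polytopes and show that they are pairwise inequivalent. Section~\ref{sec:blocks} contains the structure theorem for graded domains, and Section~\ref{sec:class} completes the proofs of Theorems~\ref{thm:class} and~\ref{thm:count}. Section~\ref{sec:examples} gives examples and proves Theorem~\ref{thm:ci}(ii).

\section{Preliminaries}\label{sec:prelim}

\subsection{Ehrhart monoids}
Let $\NN=\{0,1,2,\ldots\}$. By a \emph{monoid} we mean a finitely generated submonoid $T$ of a $\QQ$-vector space, with an additive degree map $T\to\NN$ that is positive on $T\setminus\{0\}$. Isomorphisms preserve degrees. We write $\ZZ T$ and $\cone(T)$ for the group and the real cone generated by $T$, and $X^x$ for the monomial of $\CC[T]$ given by $x\in T$. The monoid is \emph{normal} if $T=\ZZ T\cap\cone(T)$.

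For a facet $F$ of $\cone(T)$, let $\sigma_F$ be the linear form that vanishes on $F$, is nonnegative on $T$, and maps $\ZZ T$ onto $\ZZ$. The \emph{support} $\supp(x)$ of $x\in T$ is the set of facets not containing $x$. It is nonempty for $x\ne0$. We call $x$ \emph{reduced} if $\sigma_F(x)\le1$ for every facet $F$.

The \emph{Ehrhart monoid} of $\Pc$ is $S_\Pc=\cone(\Pc\times\{1\})\cap\ZZ^{d+1}$, graded by the last coordinate, and the Ehrhart ring is $\CC[S_\Pc]$. We use the following standard facts; see \cite{BG}.
\begin{enumerate}[(E1)]
\item The Ehrhart monoids are, up to isomorphism, the nonzero normal monoids whose cone is spanned by elements of degree one. Two polytopes are unimodularly equivalent if and only if their Ehrhart monoids are isomorphic. A polytope $\Pc$ of positive dimension is a lattice pyramid if and only if $S_\Pc=S'\oplus\NN y$ with $\deg y=1$.
\item A monoid $T$ is normal if and only if $\CC[T]$ is normal. In that case $\CC[T]$ is Cohen--Macaulay (Hochster), and it is Gorenstein if and only if some $x\in T$ has $\sigma_F(x)=1$ for all facets $F$ (Danilov, Stanley).
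\item The ring $\CC[S_\Pc]$ is a free module over a polynomial subring generated by $d+1$ elements of degree one. The degrees of a homogeneous basis have generating polynomial $h^*(\Pc,t)$.
\item Suppose that the integer relations among a set of generators of $T$ are the multiples of a single nonzero vector $a-a'$, where $a,a'$ are nonnegative and have no nonzero coordinate in common. Then $\CC[T]$ is the hypersurface ring defined by the binomial with exponent vectors $a$ and $a'$.
\end{enumerate}

\subsection{Radix polynomials}
A radix sequence is \emph{strict} if $k_{i+1}>n_ik_i$ for all $i<s$. The \emph{exponents} of a polynomial are the degrees of its nonzero terms.

\begin{Lemma}\label{lem:radix}
Let $f=f_\nu$ be a radix polynomial.
\begin{enumerate}[\rm(i)]
\item All coefficients of $f$ are $0$ or $1$. Its least positive exponent is $k_1$, and distinct exponents differ by at least $k_1$.
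\item The set $\Rc(f)$ contains exactly one strict sequence. The elements of $\Rc(f)$ arise from it by choosing, for each of its pairs $(n,k)$, a strict divisor chain $1=M_0<\cdots<M_r=n$, and replacing $(n,k)$ by the pairs $(M_i/M_{i-1},M_{i-1}k)$, $1\le i\le r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The exponents are the sums $\sum a_ik_i$ with $0\le a_i<n_i$. If two tuples $(a_i)$ differ for the last time at the index $r$, their sums differ by at least
\[
k_r-\sum_{i<r}(n_i-1)k_i\ \ge\ k_r-\sum_{i<r}(k_{i+1}-k_i)=k_1 .
\]

(ii) Since $[n]_{t^k}[n']_{t^{nk}}=[nn']_{t^k}$, two consecutive pairs $(n,k),(n',nk)$ may be merged into $(nn',k)$. Repeating this leads to a strict sequence, and undoing the merges is the stated replacement. For a strict sequence, $n_1$ is the least $n$ such that $nk_1$ is not an exponent. So $f$ determines the first pair. Dividing by $[n_1]_{t^{k_1}}$ and using induction gives uniqueness.
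\end{proof}

\section{Adjoining a root}\label{sec:root}

Our monoids are built from a hypersurface monoid by repeatedly adjoining roots. We first decide when such a step preserves normality.

\begin{Lemma}\label{lem:root}
Let $T$ be a normal monoid, let $n\ge2$, and let $h\in T$ be a nonzero element of degree divisible by $n$. Put $z=h/n$ and $T'=T+\NN z$.
\begin{enumerate}[\rm(i)]
\item Suppose that $h$ is reduced. Then $z$ has order $n$ modulo $\ZZ T$, the monoid $T'$ is normal, and $\CC[T']\cong\CC[T][Z]/(Z^n-X^h)$. The reduced elements of $T'$ are the elements $g$ and $g+z$, where $g$ is reduced in $T$ and $\supp(g)\cap\supp(h)=\emptyset$.
\item Conversely, if $z$ has order $n$ modulo $\ZZ T$ and $T'$ is normal, then $h$ is reduced.
\end{enumerate}
\end{Lemma}

\begin{proof}
The two monoids have the same cone. Let $\sigma_F$ denote the facet forms of $T$. If $z$ has order $n$ modulo $\ZZ T$, then
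\begin{equation}\label{eq:cosets}
T'=\bigsqcup_{r=0}^{n-1}(T+rz),\qquad \ZZ T'=\bigsqcup_{r=0}^{n-1}(\ZZ T+rz).
\end{equation}

(i) For $F\in\supp(h)$ we have $\sigma_F(z)=1/n$. So $z$ has order $n$, and \eqref{eq:cosets} gives the description of $\CC[T']$. Let $g\in\ZZ T$ and $0\le r<n$. If $g+rz$ lies in the cone, then $\sigma_F(g)\ge-r/n>-1$ for all $F$, whence $g\in T$. Thus $T'$ is normal.

The facet forms of $T'$ are $n\sigma_F$ for $F\in\supp(h)$ and $\sigma_F$ for the other facets. Hence an element $g+rz$ of $T'$ is reduced if and only if $n\sigma_F(g)+r\le1$ for $F\in\supp(h)$ and $\sigma_F(g)\le1$ for the other facets. This is the stated condition.

(ii) Suppose that $\sigma_F(h)\ge2$. Take an element of $\ZZ T$ on which $\sigma_F$ is $-1$, and add to it a large multiple of an element of $T$ in the relative interior of $F$. We obtain $g\in\ZZ T$ with $\sigma_F(g)=-1$ on which all other facet forms are nonnegative. Since $-1+2(n-1)/n\ge0$, the element $g+(n-1)z$ lies in the cone, and hence in $T'$. By \eqref{eq:cosets} we get $g\in T$, a contradiction.
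\end{proof}

We now introduce the starting monoids. Let $n\ge2$ and $k\ge1$, and let $\lambda=(\lambda_1,\ldots,\lambda_q)$ be a partition of $n$, with $q=1$ if $k\ge2$. Take disjoint finite sets
\[
W=\{w_1,\ldots,w_q\},\qquad U=\{u_1,\ldots,u_{nk}\},\qquad Y,
\]
where $Y$ may be empty. Give degree $k$ to the elements of $W$ and degree $1$ to those of $U\cup Y$. The abelian group with generators $W\cup U\cup Y$ and the single relation
\begin{equation}\label{eq:first}
\lambda_1w_1+\cdots+\lambda_qw_q=u_1+\cdots+u_{nk}
\end{equation}
is free of rank $\rho=q+nk-1+|Y|$. Let $T(\lambda,k,Y)$ be its submonoid generated by $W\cup U\cup Y$.

If all $\lambda_j$ equal $1$, we speak of the \emph{symmetric case}. Then $q=n$ and $k=1$, and the roles of $W$ and $U$ can be interchanged. A \emph{subset sum} of a set is a sum of distinct elements of it, the empty sum included.

\begin{Lemma}\label{lem:initial}
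The monoid $T=T(\lambda,k,Y)$ is normal, and its cone is spanned by elements of degree one. Its Hilbert series is $[n]_{t^k}/(1-t)^\rho$. The facets can be labelled $F_{j\ell}$ $(1\le j\le q,\ 1\le\ell\le nk)$ and $F_y$ $(y\in Y)$ so that
\[
\supp(w_j)=\{F_{j1},\ldots,F_{j,nk}\},\qquad \supp(u_\ell)=\{F_{1\ell},\ldots,F_{q\ell}\},\qquad \supp(y)=\{F_y\}.
\]
The reduced elements are the subset sums of $W\cup Y$ and, in the symmetric case, also the subset sums of $U\cup Y$.
\end{Lemma}

\begin{proof}
Every $x\in\ZZ T$ has a unique expression
\[
x=\sum_j\alpha_jw_j+\sum_\ell\beta_\ell u_\ell+\sum_{y\in Y}\gamma_yy
\]
with integer coefficients and $\min_\ell\beta_\ell=0$. The maps $\sigma_{j\ell}(x)=\alpha_j+\lambda_j\beta_\ell$ and $\sigma_y(x)=\gamma_y$ are linear, because they are compatible with \eqref{eq:first}. They are nonnegative on $T$. If they are all nonnegative at $x$, then choosing $\ell$ with $\beta_\ell=0$ shows that all $\alpha_j\ge0$, so $x\in T$. Hence $T$ is normal and these forms cut out its cone. Each form takes the value $1$ on a generator, and the generators on which it vanishes span a hyperplane. So they are exactly the facet forms, and the supports are as stated.

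An element $x\in T$ is reduced if and only if $\alpha_j+\lambda_j\beta_\ell\le1$ and $\gamma_y\le1$ for all $j,\ell,y$. If all $\beta_\ell$ vanish, this says that $x$ is a subset sum of $W\cup Y$. Otherwise it says that all $\lambda_j=1$, all $\alpha_j=0$, and $x$ is a subset sum of $U\cup Y$.

If $k\ge2$, then $w_1$ lies in the cone spanned by $U$; so in all cases the cone is spanned in degree one. By (E4) the Hilbert series is
\[
\frac{1-t^{nk}}{(1-t^k)^q(1-t)^{nk+|Y|}},
\]
which equals $[n]_{t^k}/(1-t)^\rho$ because $q=1$ or $k=1$.
\end{proof}

\section{The recursive construction}\label{sec:recursive}

\begin{Definition}
Let $\nu=((n_1,k_1),\ldots,(n_s,k_s))$ be a radix sequence. A \emph{tower} for $\nu$ is a chain of monoids $T_1\subset\cdots\subset T_s$ such that $T_1=T(\lambda,k_1,Y)$ for a partition $\lambda$ of $n_1$, and
\[
T_i=T_{i-1}+\NN z_i,\qquad z_i=h_i/n_i\qquad(2\le i\le s),
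\]
where $h_i$ is a reduced element of $T_{i-1}$ of degree $n_ik_i$. The tower is \emph{standard} if each $h_i$ is the sum of a subset $J_i\subseteq\Lc_{i-1}$, where
\[
\Lc_1=W\cup Y,\qquad \Lc_i=(\Lc_{i-1}\setminus J_i)\cup\{z_i\}.
\]
\end{Definition}

By Lemma~\ref{lem:root}, all monoids in a tower are normal. They have the same cone, so supports do not depend on the monoid in which they are computed. For a standard tower, (E4) and Lemma~\ref{lem:root} also show that $T_s$ is presented by the generators $W\cup U\cup Y\cup\{z_2,\ldots,z_s\}$ and the $s$ relations
\begin{equation}\label{eq:relations}
\sum_{j=1}^q\lambda_jw_j=\sum_{\ell=1}^{n_1k_1}u_\ell,\qquad n_iz_i=\sum_{x\in J_i}x\quad(2\le i\le s).
\end{equation}

\begin{Lemma}\label{lem:subset}
In a standard tower, the elements of $\Lc_i$ have pairwise disjoint supports. The reduced elements of $T_i$ are the subset sums of $\Lc_i$ and, if we are in the symmetric case and $W\subseteq\Lc_i$, also the subset sums of $(\Lc_i\setminus W)\cup U$.
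\end{Lemma}

\begin{proof}
For $i=1$ this is Lemma~\ref{lem:initial}. Let $i\ge2$ and assume the lemma for $i-1$. The support of $z_i$ is that of $h_i$, which is the union of the supports of the elements of $J_i$. This gives the first assertion.

By Lemma~\ref{lem:root}, the reduced elements of $T_i$ are $g$ and $g+z_i$, with $g$ reduced in $T_{i-1}$ and $\supp(g)\cap\supp(h_i)=\emptyset$. If $g$ is a subset sum of $\Lc_{i-1}$, the last condition means that no summand lies in $J_i$. Otherwise we are in the symmetric case, $W\subseteq\Lc_{i-1}$, and $g$ is a subset sum of $(\Lc_{i-1}\setminus W)\cup U$ involving some $u_\ell$. The support of $u_\ell$ meets the support of every $w_j$ and is contained in the union of these supports. So in this case the condition means that $J_i\cap W=\emptyset$ and that no summand of $g$ lies in $J_i$. The two cases give the two families in the statement.
\end{proof}

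\begin{Lemma}\label{lem:standard}
Every tower is standard, possibly after interchanging $W$ and $U$ in the symmetric case.
\end{Lemma}

\begin{proof}
Suppose that $T_1\subset\cdots\subset T_{i-1}$ is standard and that $h_i$ is not a subset sum of $\Lc_{i-1}$. By Lemma~\ref{lem:subset} we are in the symmetric case, $W\subseteq\Lc_{i-1}$, and $h_i$ is a subset sum of $(\Lc_{i-1}\setminus W)\cup U$. None of $J_2,\ldots,J_{i-1}$ meets $W$. Hence interchanging $W$ and $U$ makes $T_1\subset\cdots\subset T_i$ standard. The lemma follows by induction.
\end{proof}

Now let $\Dc$ be a triple as in Theorem~\ref{thm:class}. With $\deg w_j=k_1$ and $\deg z_j=k_j$, put $d_1=n_1k_1$ and, for $2\le i\le s$,
\[
C_i=\{w_j:c_j=i\}\cup\{z_j:\pi(j)=i\},\qquad d_i=n_ik_i-\sum_{x\in C_i}\deg x.
\]
From $qk_1\le k_2$ and $2k_j\le k_{j+1}$ we get $qk_1+k_2+\cdots+k_{i-1}\le k_i$. Therefore $d_i\ge(n_i-1)k_i\ge2$ for $i\ge2$.

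Let $Y=Y_2\sqcup\cdots\sqcup Y_s$ with $|Y_i|=d_i$, and put $J_i=C_i\cup Y_i$. The sets $J_i$ are pairwise disjoint, and $z_j\in J_i$ only if $j<i$. So $J_i\subseteq\Lc_{i-1}$. By Lemma~\ref{lem:subset} and induction, the sum of $J_i$ is reduced in $T_{i-1}$, and its degree is $n_ik_i$. We thus obtain a standard tower, whose last monoid we denote by $S(\Dc)$.

\begin{Proposition}\label{prop:exist}
The monoid $S(\Dc)$ is the Ehrhart monoid of a lattice polytope $\Pc(\Dc)$ of dimension $d_1+\cdots+d_s+q-2$ with $h^*$-polynomial $f_\nu$. This polytope is not a lattice pyramid, and it is a simplex if and only if $q=1$. The irreducible elements of $S(\Dc)$ are the generators in \eqref{eq:relations}.
\end{Proposition}

\begin{proof}
The monoid is normal and has the same cone as $T_1$, so it is an Ehrhart monoid by (E1). Its rank is $\rho=q+d_1-1+|Y|$. By \eqref{eq:cosets}, passing from $T_{i-1}$ to $T_i$ multiplies the Hilbert series by $[n_i]_{t^{k_i}}$. Hence the Hilbert series is $f_\nu(t)/(1-t)^\rho$. The cone has $qd_1+|Y|$ facets, and this number equals $\rho$ exactly when $(q-1)(d_1-1)=0$, that is, when $q=1$.

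Each side of each relation in \eqref{eq:relations} has at least two summands, counted with multiplicity. So the generators are distinct and irreducible. If $S(\Dc)=S'\oplus\NN y$, then $y$ is one of the generators and all the others lie in $S'$. This is impossible, since every generator occurs on exactly one side of some relation.
\end{proof}

To obtain coordinates, use \eqref{eq:relations} to eliminate $u_1$ and one element of each $Y_i$. The remaining generators form a basis of $\ZZ S(\Dc)$, and $\Pc(\Dc)$ is the convex hull of all the generators of degree one, in the affine lattice of elements of degree one.

\begin{Proposition}\label{prop:unique}
If $S(\Dc)\cong S(\Dc')$, then $\Dc=\Dc'$.
\end{Proposition}

\begin{proof}
Let $\varphi\colon S(\Dc)\to S(\Dc')$ be an isomorphism, and mark the objects belonging to $\Dc'$ with primes. We have $f_\nu=f_{\nu'}$, so $k_1=k_1'$. The irreducible elements of degree greater than $k_1$ are $z_2,\ldots,z_s$, and their degrees are distinct. Hence $s=s'$, $k_i=k_i'$ and $\varphi(z_i)=z_i'$. The monoid $T_i$ is generated by the irreducible elements of degree at most $k_i$, so $\varphi(T_i)=T_i'$. Thus $n_i=[\ZZ T_i:\ZZ T_{i-1}]=n_i'$ for $i\ge2$. Also $n_1=n_1'$, because $f_\nu(1)=n_1\cdots n_s$. This proves $\nu=\nu'$.

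Assign level $1$ to the elements of $W\cup U$ and level $j$ to $z_j$. For such an element $x$, let $\mu(x)$ be the least $i$ greater than the level of $x$ with $\supp(x)\cap\supp(z_i)\neq\emptyset$, and let $\mu(x)=s+1$ if there is no such $i$. By Lemma~\ref{lem:subset}, the support of $z_i$ is disjoint from the supports of the other elements of $\Lc_i$. It contains the supports of the elements of $J_i$. Together with the description of $\supp(u_\ell)$, this gives
\[
\mu(z_j)=\pi(j),\qquad \mu(w_j)=c_j,\qquad \mu(u_\ell)=\min_jc_j.
\]
Since $\varphi$ respects supports, $\pi=\pi'$.

Up to sign, \eqref{eq:first} is the only primitive relation among the generators of $T_1$. So $\varphi$ maps it to the corresponding relation of $T_1'$. If $\varphi(W)=W'$, then $\varphi$ preserves both the coefficients $\lambda_j$ and the values $\mu(w_j)=c_j$, and the two multisets agree. Otherwise $\varphi(W)=U'$ and $\varphi(U)=W'$, and all $\lambda_j$ and $\lambda_j'$ equal $1$. Then every $c_j$ equals $\min_\ell c'_\ell$ and every $c_j'$ equals $\min_\ell c_\ell$. So all colours coincide, and the multisets agree again.
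\end{proof}

\section{Blocks and towers of subalgebras}\label{sec:blocks}

In this section we show that every polytope whose $h^*$-polynomial is a radix polynomial comes from a tower. The main argument uses only that the Ehrhart ring is a domain and is free over a polynomial subring.

Let $K$ be a field, let $R=\bigoplus_{i\ge0}R_i$ be a finitely generated graded domain with $R_0=K$, and let $B$ be a graded $K$-subalgebra. We say that $R$ has \emph{type $f$ over $B$} if $R$ is a free $B$-module with a finite homogeneous basis whose degrees have generating polynomial $f$. Such a basis contains a nonzero constant, which we take to be $1$.

\begin{Lemma}\label{lem:block}
Let $R$ have type $f=t^{\delta_0}+\cdots+t^{\delta_{v-1}}$ over $B$, where $v\ge2$, $\delta_0=0$, $\delta_1=k\ge1$, and $\delta_{j+1}-\delta_j\ge k$ for all $j$. Let $z\in R_k\setminus B$. Then there is a divisor $n\ge2$ of $v$ such that
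\begin{enumerate}[\rm(i)]
\item $1,z,\ldots,z^{n-1}$ is a $B$-basis of $B[z]$;
\item $\delta_{an+r}=\delta_{an}+rk$ for $0\le a<v/n$ and $0\le r<n$;
\item $R$ has type $f/[n]_{t^k}$ over $B[z]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e_0=1,e_1,\ldots,e_{v-1}$ be a basis with $\deg e_j=\delta_j$. Put $E_j=Be_0+\cdots+Be_j$ and $E_{-1}=0$. For $j<v-1$, the element $ze_j$ has degree at most $\delta_{j+1}$, so
\[
ze_j\in\gamma_je_{j+1}+E_j\qquad\text{with }\gamma_j\in K.
\]
Here $\gamma_j\ne0$ implies $\delta_{j+1}=\delta_j+k$. We have $\gamma_0\ne0$ because $z\notin B$. Set $\gamma_{v-1}=0$, let $j_1<\cdots<j_m=v-1$ be the indices with $\gamma_j=0$, and put $j_0=-1$.

Each $E_{j_a}$ is stable under $z$, so $Q_a=E_{j_a}/E_{j_{a-1}}$ is a $B[z]$-module. Let $e$ be the class of $e_{j_{a-1}+1}$ in $Q_a$. Since $\gamma_j\ne0$ for $j_{a-1}<j<j_a$, the elements
\[
z^re\qquad(0\le r<j_a-j_{a-1})
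\]
are obtained from the classes of $e_{j_{a-1}+1},\ldots,e_{j_a}$ by a triangular matrix with nonzero constants on the diagonal. They therefore form a $B$-basis of $Q_a$. For $a=1$ this shows that $E_{j_1}=B[z]$, and it proves (i) with $n=j_1+1\ge2$.

For every $a$ we have $Q_a\cong B[z]/I_a$ for an ideal $I_a$. Since $B[z]$ is a domain integral over $B$, each nonzero ideal of $B[z]$ contains a nonzero element of $B$. But $Q_a$ is a nonzero free $B$-module. So $I_a=0$, and $Q_a$ is a free $B[z]$-module with basis $e$. Comparing ranks over $B$ gives $j_a-j_{a-1}=n$. This proves $n\mid v$ and (ii). It also shows that $e_0,e_n,e_{2n},\ldots$ is a $B[z]$-basis of $R$, which gives (iii).
\end{proof}

\begin{Theorem}\label{thm:algebra}
Let $R$ have type $f$ over $B_0$, where $f$ is a radix polynomial. Then there are $\nu=((n_1,k_1),\ldots,(n_s,k_s))\in\Rc(f)$ and a chain
\[
B_0\subset B_1\subset\cdots\subset B_s=R,\qquad B_i=B_{i-1}[z_i],\quad z_i\in R_{k_i},
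\]
such that $1,z_i,\ldots,z_i^{n_i-1}$ is a $B_{i-1}$-basis of $B_i$, and $R$ has a homogeneous basis over each $B_i$. At each step, $z_i$ may be chosen to be any homogeneous element of least degree outside $B_{i-1}$.
\end{Theorem}

\begin{proof}
We use induction on $f(1)$. Let $(n,k)$ be the first pair of the strict sequence in $\Rc(f)$, and write $f=[n]_{t^k}\,g$. The least degree in which $R$ and $B_0$ differ is $k$. By Lemma~\ref{lem:radix}(i), we can apply Lemma~\ref{lem:block} to any $z_1\in R_k\setminus B_0$. Call the resulting integer $n_1$.

By strictness, $\delta_{n-1}=(n-1)k$, while $nk$ is not an exponent of $f$. Hence Lemma~\ref{lem:block}(ii) forces $n_1\mid n$. So $R$ has type
\[
f_1=[n/n_1]_{t^{n_1k}}\,g
\]
over $B_1=B_0[z_1]$. If $f_1=1$, we are done. Otherwise $f_1$ is a radix polynomial whose least positive exponent is at least $n_1k$. Apply the induction hypothesis to $B_1$, and put $(n_1,k)$ in front of the sequence obtained.
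\end{proof}

\begin{Corollary}\label{cor:ci}
Suppose that the graded domain $R$ is Cohen--Macaulay and has a homogeneous system of parameters $\theta$ such that the Hilbert series of $R/(\theta)$ is a radix polynomial. Then $R$ is a complete intersection.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:algebra} with $B_0=K[\theta]$. Each $B_i$ is the quotient of $B_{i-1}[Z]$ by one monic homogeneous polynomial. So $R$ is defined by $s$ equations in $\dim R+s$ variables.
\end{proof}

By (E2) and (E3), this proves Theorem~\ref{thm:ci}(i). For Ehrhart rings we can say more.

\begin{Proposition}\label{prop:tower}
If $h^*(\Pc,t)=f$ is a radix polynomial, then $S_\Pc$ is isomorphic to the last monoid of a tower for some $\nu\in\Rc(f)$.
\end{Proposition}

\begin{proof}
Put $S=S_\Pc$ and $R=\CC[S]$, and let $B_0$ be a polynomial subring as in (E3). Apply Theorem~\ref{thm:algebra}, choosing a monomial $X^{z_i}$ with $z_i\in S$ at each step.

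If $k_1\ge2$, then $\dim R_1=d+1$. In this case $B_0=\CC[T_0]$, where $T_0$ is the free monoid on the elements of degree one of $S$. If $k_1=1$, then $\dim R_1=d+2$. In this case $B_1=\CC[T_1]$, where $T_1$ is generated by the $d+2$ elements of degree one. Accordingly, put $i_0=0$ or $i_0=1$. Then $B_i=\CC[T_i]$ with $T_i=T_{i-1}+\NN z_i$ for all $i>i_0$, and $T_s=S$.

We claim that
\begin{equation}\label{eq:saturated}
T_i=S\cap\ZZ T_i\qquad(i\ge i_0).
\end{equation}
If $x\in S\cap\ZZ T_i$, then $X^{x'}X^x\in B_i$ for some $x'\in T_i$. Expand $X^x$ in a $B_i$-basis of $R$ containing $1$. The coefficients of the basis elements other than $1$ are annihilated by $X^{x'}$, so they vanish. Thus $X^x\in B_i$, which proves \eqref{eq:saturated}. As $S$ is normal, it follows that every $T_i$ is normal.

Let $i>i_0$. For $0<r<n_i$ we have $X^{rz_i}\notin B_{i-1}$, so $rz_i\notin\ZZ T_{i-1}$ by \eqref{eq:saturated}. On the other hand, $X^{n_iz_i}$ is a $B_{i-1}$-linear combination of lower powers of $X^{z_i}$. Hence $n_iz_i\in T_{i-1}+rz_i$ for some $0\le r<n_i$, and necessarily $r=0$. So $h_i=n_iz_i$ lies in $T_{i-1}$, and $z_i$ has order $n_i$ modulo $\ZZ T_{i-1}$. By Lemma~\ref{lem:root}(ii), $h_i$ is reduced.

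It remains to identify $T_1$. If $k_1\ge2$, then $h_1$ is a reduced element of degree $n_1k_1$ in the free monoid $T_0$. It is therefore a sum of $n_1k_1$ distinct generators, and $T_1\cong T((n_1),k_1,Y)$, where $Y$ consists of the remaining generators.

If $k_1=1$, the $d+2$ generators of $T_1$ span a group of rank $d+1$. Their relations are thus the multiples of a single relation
\[
\sum_\ell a_\ell u_\ell=\sum_j\lambda_jw_j
\]
with positive coefficients and no generator common to both sides. By (E4), $B_1$ is the corresponding hypersurface ring. Its Hilbert series is $[n_1]_t/(1-t)^{d+1}$, so $\sum a_\ell=\sum\lambda_j=n_1$. Suppose that $a_\ell\ge2$ and $\lambda_j\ge2$ for some $\ell$ and $j$. Then the binomial and all its partial derivatives vanish wherever the variables of $u_\ell$ and $w_j$ vanish. The hypersurface is then singular in codimension one, which contradicts normality. So, after exchanging the sides if necessary, all $a_\ell$ equal $1$, and $T_1\cong T(\lambda,1,Y)$.
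\end{proof}

\section{Classification and counting}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Propositions~\ref{prop:exist} and~\ref{prop:unique}, the assignment $\Dc\mapsto\Pc(\Dc)$ is an injection from the set of triples into the set of classes in question, and $\Pc(\Dc)$ is a simplex exactly when $q=1$.

To prove surjectivity, let $\Pc$ have $h^*$-polynomial $f$ and not be a lattice pyramid. By Proposition~\ref{prop:tower} and Lemma~\ref{lem:standard}, $S_\Pc$ is the last monoid of a standard tower for some $\nu\in\Rc(f)$. It therefore has a presentation \eqref{eq:relations}, in which the sets $J_i$ are pairwise disjoint. An element $y\in Y$ lying in no $J_i$ would occur in no relation, so $\NN y$ would be a direct summand of $S_\Pc$, contrary to (E1). Hence the sets $Y_i=Y\cap J_i$ partition $Y$.

Put $c_j=i$ if $w_j\in J_i$, and $c_j=s+1$ if $w_j$ lies in no $J_i$. Define $\pi(j)$ from $z_j$ in the same way; then $\pi(j)>j$. Together with $\nu$ and $\lambda$, this gives a triple $\Dc$ with $J_i=C_i\cup Y_i$. The sum of $J_i$ has degree $n_ik_i$, so $|Y_i|=d_i$. Thus $S_\Pc\cong S(\Dc)$.
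\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $\nu\in\Rc(f)$ of length $s$. There are $\prod_{i=2}^s(s+1-i)=(s-1)!$ choices for $\pi$. There are $p_s(n_1)$ multisets of pairs $(\lambda_j,c_j)$ with $\sum\lambda_j=n_1$, and $s$ of them have $q=1$. Finally, $k_1=1$ if and only if $t$ occurs in $f$. The last formula follows from Lemma~\ref{lem:radix}(ii), applied to the strict sequence $((v,1))$.
\end{proof}

When $f$ is \eqref{eq:flat} and $q=1$, the sets $C_i$ play the role of the subsets called $J_i$ in \cite[Theorem~1.1]{Tsu}.

\section{Examples and sharpness}\label{sec:examples}

\begin{Example}[The polynomial $1+t+\cdots+t^{v-1}$]
The chain $1<v$ contributes one polytope for each partition $\lambda$ of $v$. It has dimension $v+q-2$, and its lattice points satisfy the single relation $\sum\lambda_jw_j=u_1+\cdots+u_v$. These are exactly the polytopes in the list whose lattice points affinely generate the lattice, and for prime $v$ there are no others. Theorem~\ref{thm:count} gives the following numbers of classes.
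\[
\begin{array}{c|ccccccccc}
v&2&3&4&5&6&7&8&9&10\\\hline
\text{simplices}&1&1&3&1&5&1&11&3&5\\
\text{all polytopes}&2&3&10&7&26&15&65&40&83
\end{array}
\]
For instance, the chains $1<8$, $1<2<8$, $1<4<8$ and $1<2<4<8$ contribute $p_1(8)=22$, $p_2(2)=5$, $p_2(4)=20$ and $2!\,p_3(2)=18$ classes.
\end{Example}

\begin{Example}[The polynomial $(1+t)(1+t^k)$ with $k\ge2$]
The sequence $((2,1),(2,k))$ gives three polytopes that are not simplices. Each has the relation $w_1+w_2=u_1+u_2$, and the second relation is one of
\[
2z_2=w_1+w_2+\sum_{i=1}^{2k-2}y_i,\qquad 2z_2=w_1+\sum_{i=1}^{2k-1}y_i,\qquad 2z_2=\sum_{i=1}^{2k}y_i .
\]
Their dimensions are $2k$, $2k+1$ and $2k+2$. For $k=2$, the sequence $((4,1))$ gives four further non-simplices, of dimensions $4,4,5,6$. This agrees with the lists in \cite{HT}.
\end{Example}

We turn to Theorem~\ref{thm:ci}(ii). To show that a ring is not a complete intersection we pass to a face, using the following standard observation.

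\begin{Lemma}\label{lem:face}
Let $S$ be a monoid and $F$ a face of $\cone(S)$. If $\CC[S]$ is a complete intersection, then so is $\CC[S\cap F]$.
\end{Lemma}

\begin{proof}
Write $\CC[S]=A/I$, where $A$ is the $S$-graded polynomial ring on the irreducible elements of $S$. A minimal $S$-homogeneous generating set of $I$ is a regular sequence. Let $A_F$ be the subring generated by the variables whose $S$-degree lies in $F$. A sum of elements of $S$ lies in $F$ only if all summands do. Hence the generators of $I$ with $S$-degree in $F$ belong to $A_F$ and generate $I\cap A_F$, the ideal of $\CC[S\cap F]$. They form a regular sequence in $A$, and therefore in $A_F$.
\end{proof}

We use the description of simplices by finite groups (see \cite{BH}). Let $G\subset(\RR/\ZZ)^N$ be a finite subgroup, and represent its elements in $[0,1)^N$. Suppose that the coordinate sum $\hei(g)$ is an integer for all $g\in G$. Then
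\[
S_G=\{x\in\RR_{\ge0}^N: x+\ZZ^N\in G\}=\bigsqcup_{g\in G}(g+\NN^N),
\]
graded by the coordinate sum, is the Ehrhart monoid of a simplex with $h^*$-polynomial $\sum_{g\in G}t^{\hei(g)}$. As in \cite{Tsu}, $\alpha^{[r]}$ stands for $r$ coordinates equal to $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:ci}(ii)]
Put $n=n_s$ and $a=k_s$, so that $b<na$. Let $m$ be any integer with
\[
m>n,\qquad m\equiv-1\pmod n,\qquad (m+1)b>na.
\]
Then $A=na-b$ and $B=(m+1)b/n-a$ are positive integers. Let $H$ be the cyclic group of order $nm$ generated by
\[
g=\left(\Big(\frac1{nm}\Big)^{[A]},\ \Big(\frac1m\Big)^{[B]},\ \Big(\frac1n\Big)^{[mb]}\right).
\]
For $0\le\tau<nm$, write $\tau=\omega+m\alpha$ with $0\le\omega<m$ and $0\le\alpha<n$, and let $\eta$ be the remainder of $\tau$ modulo $n$. Then
\[
\hei(\tau g)=\frac{A\tau}{nm}+\frac{B\omega}{m}+\frac{mb\,\eta}{n}=a\alpha+b\beta,\qquad\text{where }\ \beta=\frac{\omega+m\eta-\alpha}{n}.
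\]
Since $m\equiv-1\pmod n$, we have $\eta\equiv\omega-\alpha$, and hence $\omega+m\eta\equiv\alpha\pmod n$. So $\beta$ and $\alpha$ are the quotient and the remainder of $\omega+m\eta$ on division by $n$. By the Chinese remainder theorem, $\omega+m\eta$ runs once through $0,\ldots,nm-1$ as $\tau$ does. Therefore $(\alpha,\beta)$ runs once through all pairs with $0\le\alpha<n$ and $0\le\beta<m$, and
\[
\sum_{x\in H}t^{\hei(x)}=[n]_{t^a}\,[m]_{t^b}.
\]

Let $G$ be the direct product of $H$ and the groups $\langle((1/n_i)^{[n_ik_i]})\rangle$ for $i<s$, placed on disjoint sets of coordinates. The simplex given by $S_G$ has $h^*$-polynomial $f_\nu(t)[m]_{t^b}$.

Consider the face of $\cone(S_G)$ on which all coordinates vanish except the first $A+B$ coordinates of $H$. Its monoid is $S_{H'}$, where $H'$ is generated by $((1/m)^{[A]},(n/m)^{[B]})$. Since $\gcd(n,m)=1$, the facet forms of $S_{H'}$ are $x\mapsto mx_i$. If $\CC[S_{H'}]$ were Gorenstein, then (E2) would give $(1/m,\ldots,1/m)\in H'$. This would force $n\equiv1\pmod m$, which is impossible because $1<n<m$. So $\CC[S_{H'}]$ is not Gorenstein, and in particular it is not a complete intersection. By Lemma~\ref{lem:face}, neither is $\CC[S_G]$.
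\end{proof}

\begin{Example}
The failure already occurs for products whose coefficients are all $0$ or $1$. Take $\nu=((2,2))$ and $b=m=3$. The group generated by $(1/6,(1/3)^{[4]},(1/2)^{[9]})$ gives a $13$-dimensional simplex with $h^*$-polynomial
\[
(1+t^2)(1+t^3+t^6)=1+t^2+t^3+t^5+t^6+t^8,
\]
whose Ehrhart ring is not a complete intersection. By contrast, Theorem~\ref{thm:class} describes all lattice polytopes with $h^*$-polynomial $(1+t^2)(1+t^b+t^{2b})$ for every $b\ge4$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BH}
V.~Batyrev and J.~Hofscheier,
\emph{Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\CC)$ and coding theory},
arXiv:1309.5312.

\bibitem{BD}
A.~Borz\`i and A.~D'Al\`i,
\emph{Graded algebras with cyclotomic Hilbert series},
J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem{BL}
B.~Braun and F.~Liu,
\emph{$h^*$-polynomials with roots on the unit circle},
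arXiv:1807.00105.

\bibitem{BG}
W.~Bruns and J.~Gubeladze,
\emph{Polytopes, Rings, and K-Theory},
Springer, 2009.

\bibitem{EG}
A.~Esterov and G.~Gusev,
\emph{Multivariate Abel--Ruffini},
Math. Ann. \textbf{365} (2016), 1091--1110.

\bibitem{HT}
T.~Hibi and A.~Tsuchiya,
\emph{Classification of lattice polytopes with small volumes},
arXiv:1708.00413.

\bibitem{HTY}
T.~Hibi, A.~Tsuchiya and K.~Yoshida,
\emph{Gorenstein simplices with a given $\delta$-polynomial},
arXiv:1705.05268.

\bibitem{Nak}
H.~Nakajima,
\emph{Affine torus embeddings which are complete intersections},
T\^ohoku Math. J. \textbf{38} (1986), 85--98.

\bibitem{TsuGroups}
A.~Tsuchiya,
\emph{Gorenstein simplices and the associated finite abelian groups},
arXiv:1702.02704.

\bibitem{Tsu}
A.~Tsuchiya,
\emph{Classification and counting of Gorenstein simplices with $h^*$-polynomial $1+t^k+\cdots+t^{(v-1)k}$},
arXiv:2605.11820.

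\bibitem{Wat}
K.~Watanabe,
\emph{Invariant subrings which are complete intersections, I (Invariant subrings of finite abelian groups)},
Nagoya Math. J. \textbf{77} (1980), 89--98.

\end{thebibliography}

\end{document}
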